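\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathcal H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{On the Baouendi--Huang conjecture for generic source hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a smooth Levi-nondegenerate hypersurface of signature $\ell>0$ in $\C^n$, and let $F$ be a holomorphic map sending $M$ into a Levi-nondegenerate hypersurface of the same signature in $\C^N$. Baouendi and Huang conjectured that $F$ is CR transversal unless it is totally degenerate. This was recently disproved. We show that the conjecture is nevertheless true for generic $M$, simultaneously for all targets and all $N$. The reason is that every counterexample collapses a complex variety of dimension $n-\ell$ whose intersection with $M$ is, near suitable points, the preimage of a sphere. Every strongly pseudoconvex hypersurface that embeds into a sphere occurs in this way. For hyperquadric targets we also prove the Hopf lemma at Levi-degenerate points of the source: essential finiteness suffices, while finite type does not.
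\end{abstract}

\maketitle

\section{Introduction and the main theorems}

Let $M\subset\C^n$ and $M'\subset\C^N$, $3\le n\le N$, be smooth real hypersurfaces with defining functions $\rho$ and $\rho'$. Consider a map $F$, holomorphic near $p\in M$, with $F(M)\subset M'$. Then
\[
r:=\rho'\circ F=a\rho
\]
for a smooth function $a$. One calls $F$ \emph{CR transversal} at $p$ if
\[
T^{(1,0)}_{F(p)}M'+dF\big(T^{(1,0)}_p\C^n\big)=T^{(1,0)}_{F(p)}\C^N,
\]
which happens exactly when $a(p)\ne0$. At the other extreme, $F$ is \emph{totally degenerate} at $p$ if $r\equiv0$ near $p$. The Hopf lemma problem asks when nothing can occur between these two cases.

For strongly pseudoconvex hypersurfaces the classical Hopf lemma gives the answer. For $n=N$, transversality theorems were proved by Baouendi--Rothschild \cite{BR} for essentially finite sources and by Ebenfelt--Son \cite{ES1} for sources of finite type. In positive codimension, Baouendi--Ebenfelt--Rothschild \cite{BER} obtained transversality on a dense open set, and Ebenfelt--Son \cite{ES2} gave criteria at a given point under restrictions on the dimensions.

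The \emph{signature} of a nondegenerate Levi form is the smaller of its numbers of positive and negative eigenvalues. The model of signature $\ell$ is the hyperquadric
\[
H^n_\ell=\{(z,w)\in\C^{n-1}\times\C:\Im w=|z|_\ell^2\},\qquad
|z|_\ell^2=-\sum_{j\le\ell}|z_j|^2+\sum_{j>\ell}|z_j|^2 .
\]
Baouendi and Huang \cite{BH} settled the problem for maps $H^n_\ell\to H^N_\ell$ and proposed the following (see \cite{HZ}).

\medskip
\noindent{\bf Conjecture (Baouendi--Huang, 2005).} {\it If $M$ and $M'$ are connected, real-analytic and Levi-nondegenerate of the same signature $\ell>0$, then $F$ is either a local CR embedding or totally degenerate.}
\medskip

For $M'=H^N_\ell$ this was proved by Huang--Zhang \cite{HZ} when $N-n<(n-1)/2$, by Huang--Zhu \cite{HZhu} when $N-n<n-1$, and by Huang--Zhang--Zhu \cite{HZZ} for all $N$. The last paper also disproves the conjecture for general targets, by a map from $H^4_1$ into a hypersurface of $\C^5$. This leaves open whether the conjecture fails for all sources or only for special ones, and what causes the failure. We answer both questions.

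Say that $M'$ has \emph{index at most $\ell$} at a point if its Levi form there has at least $N-\ell-1$ nonzero eigenvalues of the same sign. This includes the nondegenerate case of signature $\ell$. Call $p\in M$ \emph{admissible} if the Levi form at $p$ is nondegenerate of some signature $\ell>0$. Such a point has the \emph{Hopf property in dimension $N$} if every $F$ as above, into any smooth $M'\subset\C^N$ of index at most $\ell$ at $F(p)$, is either a CR embedding near $p$ or totally degenerate at $p$. For a smooth real function $\varphi$ on an open set $\Omega\subset\R^{2n-1}$, put
\[
M_\varphi=\{\Im w=\varphi(x)\},\qquad x=(\Re z,\Im z,\Re w).
\]

Our main theorems are the following.

\begin{theorem}\label{generic}
{\rm(a)} For each $N\ge n$ there is a nonzero polynomial $R_{n,N}$ with integer coefficients, in the derivatives of $\varphi$ of orders $3,\dots,6(n+N)$, such that every admissible point of $M_\varphi$ where $R_{n,N}\neq0$ has the Hopf property in dimension $N$.

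{\rm(b)} Let $\mathcal X$ be a Fr\'echet space of real functions that contains the polynomials and is continuously included in $C^\infty(\Omega)$. For all $\varphi$ in a dense $G_\delta$ subset of $\mathcal X$, every admissible point of $M_\varphi$ has the Hopf property in every dimension.
\end{theorem}

One may take for $\mathcal X$ the space $C^\infty(\Omega)$, or the real functions that extend holomorphically to a fixed complex neighborhood of $\Omega$. Thus the conjecture holds for generic smooth and generic real-analytic sources, with no restriction on the target or the codimension. Part (a) gives explicit examples. If the $p_I$ are distinct primes and
\[
\varphi=|z|^2_\ell+\sum_{|I|\ge3}e^{-\sqrt{p_I}}\,x^I,\qquad 0<\ell\le (n-1)/2,
\]
then the origin has the Hopf property in every dimension, since the coefficients are algebraically independent by the Lindemann--Weierstrass theorem.

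Theorem \ref{generic} comes from a description of how transversality can fail. Let $\hat\rho'(Z',\bar Z')$ be the Taylor series of $\rho'$ at $F(p)$. We call $F$ \emph{transversally flat} at $p$ if $\hat\rho'(F(Z),\overline{F(p)})\equiv0$. For real-analytic $M'$, this says that $F$ takes its values in the Segre variety of $F(p)$.

\begin{theorem}\label{slice}
Let $M$ be Levi-nondegenerate of signature $\ell>0$ at $p$, and let $M'$ have index at most $\ell$ at $F(p)$. Suppose that $F$ is neither CR transversal nor totally degenerate at $p$. Then $F$ is transversally flat at $p$, and there is an irreducible complex variety $Y\ni p$ of dimension $n-\ell$ such that:
\begin{enumerate}
\item[(a)] $F$ is constant on $Y$;
\item[(b)] there are points $q\in M\cap Y$, arbitrarily close to $p$, near which $Y$ is smooth and transversal to $M$, and $M\cap Y$ has in $Y$ a defining function $\|\psi\|^2-1$ with $\psi:(Y,q)\to\C^{N-\ell-1}$ holomorphic.
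\end{enumerate}
\end{theorem}

For instance, if $N=n+1$ and the slice $M\cap Y$ is strongly pseudoconvex at $q$, then it is spherical there. We do not claim that every source containing a slice as in (b) admits a counterexample. The next theorem shows, however, that the condition on the slice and the dimension $N-\ell-1$ cannot be improved. It also shows that no condition on a fixed finite jet of the source gives the Hopf property in all dimensions.

\begin{theorem}\label{sharp}
Let $0<\ell\le(n-1)/2$.

{\rm(a)} Let $S\subset\C^{n-\ell}$ be a strongly pseudoconvex germ with a defining function $\|\psi\|^2-1$, where $\psi$ is a holomorphic map into $\C^m$. Then there is a counterexample to the conjecture with $N=m+\ell+1$ which collapses a submanifold $Y$ with $M\cap Y=S$.

{\rm(b)} Every Levi-nondegenerate germ of signature $\ell$ in $\C^n$ is osculated, to any prescribed finite order, by the source of a counterexample.
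\end{theorem}

The method also works at Levi-degenerate points, where it extends the theorem of \cite{BR} to positive codimension. Essential finiteness is recalled in Section 2. It holds at finitely nondegenerate points and at points of finite D'Angelo type \cite{BERbook}.

\begin{theorem}\label{degenerate}
Let $M$ be essentially finite at $p$, and suppose that its Levi form is nondegenerate of signature $\ell>0$ on a dense subset of a neighborhood of $p$.

{\rm(a)} If $M'$ has index at most $\ell$ at $F(p)$, then $F$ is either finite and CR transversal at $p$, or transversally flat at $p$.

{\rm(b)} If $M'=H^N_\ell$, then $F$ is either CR transversal or totally degenerate at $p$.

Both statements fail if essential finiteness is replaced by finite type in the sense of Kohn and Bloom--Graham.
\end{theorem}

When $M$ is Levi-nondegenerate at $p$, part (b) is the main theorem of \cite{HZZ}. Our proof does not use the rigidity theorem of \cite{BH}.

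The idea is to cut the target by parallel affine subspaces of codimension $\ell$ on which $\rho'$ is strictly plurisubharmonic. Hartogs' theorem and the maximum principle on the preimages show that a finite map preserves a side of $M$. A barrier of Diederich--Forn\ae ss type \cite{DF} then makes it transversal. A map that is not finite collapses the central preimage. The neighboring preimages are sent into shrinking pieces of strongly pseudoconvex hypersurfaces, and a power series version of Pinchuk's scaling produces a sphere in the limit. A count of jets, in the manner of Forstneri\v c \cite{Fo} and Faran \cite{Fa} (see also \cite{Za}), shows that a generic source has no such slice.

Section 2 contains the normalization and two preliminary lemmas. Section 3 proves the basic Hopf lemma. Theorems \ref{generic}, \ref{slice} and \ref{degenerate} are proved in Section 4, and the examples are given in Section 5.

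\section{Notations and a normalization of the target}

We take $p=0$ and $F(0)=0$, and write $\Hs_u(Z;v)=\sum u_{j\bar k}(Z)v_j\bar v_k$ for the complex Hessian. For standard facts on analytic sets we refer to \cite{Ch}. On $T^{(1,0)}M$ we have $\Hs_r=a\Hs_\rho$. Hence $F$ is an immersion at any Levi-nondegenerate point where it is CR transversal.

Suppose that $M'$ has index at most $\ell$ at $0$. Choose the sign of $\rho'$ so that the Levi form is positive on a subspace of dimension $N-\ell-1$. Replace $\rho'$ by $\rho'+C\rho'^2$ with $C$ large, and absorb the pluriharmonic quadratic terms into the last coordinate. This gives coordinates
\[
Z'=(Z_-,Z_+,W)\in\C^\ell\times\C^{N-\ell-1}\times\C
\]
in which
\begin{equation}\label{normal}
\rho'=-\Im W+\Lambda(Z')+O(|Z'|^3).
\end{equation}
Here $\Lambda$ is a Hermitian form, positive definite on $E=\{Z_-=0\}$, and $\Lambda(0,Z_+,0)=\|Z_+\|^2$. Write accordingly $F=(f,h,g)$. For small $c,\delta>0$ we have, near $0$,
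\begin{gather}
r\ge-\Im g+c|F|^2\quad\text{on } f^{-1}(0),\label{lower}\\
\Hs_{r-\delta|F|^2}(Z;v)\ge0\quad\text{whenever } df_Z(v)=0.\label{psh}
\end{gather}

In formal normal coordinates, the complexification of $M$ is given by $w=Q(z,\chi,\tau)$, with $Q(z,0,\tau)=Q(0,\chi,\tau)=\tau$. Write $Q(z,\chi,0)=\sum q_\alpha(\chi)z^\alpha$. Then $M$ is \emph{essentially finite} at $0$ if the $q_\alpha$ generate an ideal of finite codimension. The first assertion below follows an argument of \cite{BR}.

\begin{lemma}\label{flat}
Let $M$ be essentially finite at $0$, and suppose that $F$ is not finite at $0$. Then $F$ is transversally flat. Moreover, for each $j\ge2$ there is a polynomial $G_j(Z_-,Z_+)$, vanishing to order at least three at $0$, such that near $0$
\begin{equation}\label{graph}
|g-G_j(f,h)|\le C_j|(f,h)|^{j+1}.
\end{equation}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{flat}:}
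Choose a nonconstant holomorphic curve $\gamma$ through $0$ with $F\circ\gamma=0$, and put $G(Z)=\hat\rho'(F(Z),0)$. Complexifying the Taylor series of $r=a\rho$ gives
\[
G\big(z,Q(z,\bar\gamma(t))\big)=0\quad\text{in }\C[[z,t]].
\]
Suppose that $G\neq0$, and write $G=w^i\tilde G$ with $\tilde G(z,0)\ne0$. The series $\tilde G(z,Q(z,\bar\gamma(t)))$ is nonzero at $t=0$, so $Q(z,\bar\gamma(t))=0$. Setting $z=0$, we see that the last component of $\gamma$ vanishes. Then all the $q_\alpha$ vanish along $\bar\gamma$, contrary to essential finiteness. Thus $G=0$.

By \eqref{normal}, the formal equation $\hat\rho'(Z',0)=0$ has a solution $W=\hat G(Z_-,Z_+)$ of order at least three. Hence $g=\hat G(f,h)$. Let $G_j$ be the truncation of $\hat G$ at degree $j$. Then $g-G_j(f,h)$ lies in the ideal $(f,h)^{j+1}$ of $\C[[Z]]$, and therefore in the corresponding ideal of $\C\{Z\}$. \qed

\begin{lemma}\label{signs}
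Let $M$ be Levi-nondegenerate of signature $\ell>0$ at $0$. For every sufficiently small ball $B$ centered at $0$, there is a smaller ball $B'$ such that $\rho$ takes both signs on each irreducible analytic set $X\subset B$ with $\dim X\ge n-\ell$ and $X\cap B'\ne\emptyset$.

If $\dim X=n-\ell$ and $X_1\supset\operatorname{Sing}X$ is a proper analytic subset of $X$, then there is $q\in M\cap(X\setminus X_1)$ with $d(\rho|_X)(q)\ne0$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{signs}:}
For $C$ large and $\delta$ small, the function $u=\rho+C\rho^2-\delta|Z|^2$ is strictly plurisubharmonic near $0$ in the directions of a fixed subspace $\Pi$ of dimension $\ell+1$. For $q\in X$, the set $X\cap(q+\Pi)$ contains a curve through $q$. Hence $u|_X$ has no local maximum.

Let $2R$ be the radius of $B$. If $\rho\le0$ on $X$, then $u\le-\delta R^2$ on $X\cap\{|Z|=R\}$, and so on $X\cap\{|Z|\le R\}$. This is impossible when $X$ meets a small enough $B'$. The same argument applies to $-\rho$.

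For the second assertion, suppose that every zero $q$ of $\rho$ on the connected manifold $X\setminus X_1$ is critical. At such a point $T_qX\subset T^{(1,0)}_qM$. Since $n-\ell>\ell$, the Levi form does not vanish identically on $T_qX$. So, in suitable real coordinates on $X$, the function $\rho$ is strictly convex or strictly concave in the first variable near $q$. Assume it is convex. Then $\rho>0$ at both ends of a short segment centered at $q$ in that direction, and of all nearby parallel segments. A negative value on one of them would produce a simple zero. Hence $\rho\ge0$ near $q$, and the zeros of $\rho$ are nowhere dense there. By connectedness, $\rho$ does not change sign on the dense set $X\setminus X_1$. This contradicts the first assertion. \qed

\section{A basic Hopf lemma}

In this section the Levi form of $M$ may be arbitrarily degenerate.

\begin{proposition}\label{hopf}
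Let $\ell\le n-2$. Suppose that, at every point near $0$, the Levi form of $M$ has at least $\ell$ eigenvalues $\ge0$ and at least $\ell$ eigenvalues $\le0$. If $M'$ has index at most $\ell$ at $0$ and $F$ is finite at $0$, then $F$ is CR transversal at $0$.
\end{proposition}

The proof rests on two lemmas. The first needs no hypothesis on the Levi form of $M$.

\begin{lemma}\label{side}
Let $\ell\le n-2$, let $\rho'$ be as in \eqref{normal}, and let $F$ be finite at $0$. After replacing $\rho$ by $-\rho$ if necessary, $r\le0$ on $\{\rho\le0\}$ near $0$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{side}:}
{\bf Step 1: a branched covering.} Take a small linear map $T:\C^N\to\C^\ell$ and a small holomorphic quadratic form $\theta$ on $\C^N$, and put
\[
\pi=(\pi',\pi'')=(f-TF,\ g+\theta(F)).
\]
Since $F^{-1}(0)=\{0\}$, a generic choice of the rows of $T$ and of $\theta$ lowers the dimension of the common zero set by one at each step. Thus $\dim_0\pi^{-1}(0)=d:=n-\ell-1\ge1$.

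The form $\Lambda$ is still positive on $\{Z_-=TZ'\}$. So $r$ is plurisubharmonic on the fibers of $\pi$. As in \eqref{lower}, we have $\Im\pi''\ge c|F|^2$ on $M\cap\{\pi'=0\}$, with a smaller $c>0$. Consequently, near $0$,
\begin{equation}\label{miss}
M\cap\pi^{-1}(0)=\{0\},\qquad M\cap\pi^{-1}(0,-i\varepsilon)=\emptyset\quad(\varepsilon>0).
\end{equation}

Choose a linear map $y:\C^n\to\C^d$ such that $\Phi=(\pi,y)$ is finite. Then $\Phi$ is a branched covering of a small neighborhood of $0$ onto $B_1\times\{|y|<3R\}$, where $B_1$ is a ball, and $\Phi^{-1}(0)=\{0\}$. The preimage of any smaller product of balls centered at $0$ is connected, because each of its components contains $0$.

By \eqref{miss}, after shrinking $B_1$, the function $\rho$ has no zero over $B_1\times\{R\le|y|\le2R\}$. There is also a ball $B_0\subset B_1$, centered at a point $(0,-i\varepsilon)$, such that $\rho$ has no zero over $B_0\times\{|y|\le2R\}$. Thus $\rho\neq0$ over the connected Hartogs figure
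\[
\mathcal G=\big(B_1\times\{R<|y|<2R\}\big)\cup\big(B_0\times\{|y|<2R\}\big).
\]

{\bf Step 2: $\rho$ has one sign over $\mathcal G$.} Suppose that $\rho>0$ somewhere over $\mathcal G$. Choose a linear function $\lambda$ that separates the points of an unramified fiber over $\mathcal G$, and set
\[
P(\xi;s)=\prod_{\Phi(Z)=\xi,\ \rho(Z)>0}(s-\lambda(Z)),\qquad\xi\in\mathcal G,
\]
counting multiplicities. This polynomial in $s$ has constant degree and holomorphic coefficients. By Hartogs' theorem the coefficients extend to $B_1\times\{|y|<2R\}$. The holomorphic function $P(\Phi(Z);\lambda(Z))$ vanishes on an open set, hence identically. On the chosen fiber, this means that $\rho>0$ at every point. So the degree of $P$ equals that of $\Phi$, and $\rho>0$ everywhere over $\mathcal G$.

{\bf Step 3: the maximum principle.} By Step 2 we may assume that $\rho>0$ over $\mathcal G$. For $b\in B_1$, the set $\pi^{-1}(b)\cap\{\rho\le0,\ |y|<2R\}$ is then compact. Its boundary in $\pi^{-1}(b)$ lies in $M$, where $r=0$. The fiber has positive dimension at each point, and $r$ is plurisubharmonic on it. Hence $r\le0$ on this set. \qed

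\begin{lemma}\label{barrier}
Suppose that the Levi form of $\rho$ has at least $\ell$ eigenvalues $\le0$ at every point of $M$ near $0$, where $\ell\le n-1$. Then there are $A>0$ and a ball $B$ centered at $0$ such that, at each point of $B\cap\{\rho<0\}$, the complex Hessian of
\[
\beta=(-\rho)^{3/2}e^{A|Z|^2}
\]
is positive definite on some subspace of dimension $\ell+1$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{barrier}:}
Let $\rho(Z)<0$, and let $Z^*$ be the nearest point of $M$. Let $\Pi$ be the sum of the complex normal line at $Z^*$ and an $\ell$-dimensional subspace of $T^{(1,0)}_{Z^*}M$ on which the Levi form is $\le0$. For $v\in\Pi$ put $s=|\partial\rho_Z(v)|/|\rho(Z)|$.

We have $\Hs_\rho(Z^*;v)\le C|\partial\rho_{Z^*}(v)||v|$ and $|Z-Z^*|\le C|\rho(Z)|$. Therefore
\[
\frac32\,\frac{\Hs_\rho(Z;v)}{|\rho(Z)|}\le C(|v|^2+s|v|)\le\frac12s^2+C'|v|^2,
\]
with constants independent of $Z$ and $A$. Also $|\partial\log\beta(v)|^2\ge2s^2-8A^2|Z|^2|v|^2$. It follows that
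\begin{align*}
\frac{\Hs_\beta(Z;v)}{\beta}
&=-\frac32\frac{\Hs_\rho(Z;v)}{|\rho|}-\frac32s^2+A|v|^2+|\partial\log\beta(v)|^2\\
&\ge(A-C'-8A^2|Z|^2)|v|^2 .
\end{align*}
Take $A=C'+1$ and then $B$ small. \qed
\medskip

\noindent{\bf Proof of Proposition \ref{hopf}:}
Choose the sign of $\rho$ by Lemma \ref{side}. The hypothesis of Lemma \ref{barrier} holds for either sign. Take $B$ small and consider
\[
u=r-\delta|F|^2+\eta\beta\quad\text{on }\overline B\cap\{\rho\le0\}.
\]
The kernel of $df$ has codimension at most $\ell$, so it contains a nonzero vector of the subspace given by Lemma \ref{barrier}. By \eqref{psh}, $u$ has no interior local maximum for any $\eta>0$.

On $M$ we have $u\le0$. On $\partial B\cap\{\rho\le0\}$ we have $r\le0$ and $F\ne0$, so $u\le0$ there when $\eta$ is small. Hence $u\le0$ throughout. At distance $t$ from $0$ along the normal into $\{\rho<0\}$, this gives $r\le Ct^2-c\,t^{3/2}$ with $c>0$. Therefore $dr(0)\ne0$. \qed

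\section{Proof of the main theorems}

\noindent{\bf Proof of Theorem \ref{slice}:}
Note that $n\ge2\ell+1\ge\ell+2$.

{\bf Step 1.} \emph{If $F$ is not CR transversal at $0$, then it is transversally flat, it vanishes on $f^{-1}(0)$ near $0$, and $\rank dF(0)\le\ell$.}

By Proposition \ref{hopf}, $F$ is not finite, so Lemma \ref{flat} applies. On $f^{-1}(0)$, the estimate \eqref{graph} gives $|g|\le C\|h\|^3$. By \eqref{lower}, $F=0$ on $M\cap f^{-1}(0)$ near $0$.

Let $X$ be an irreducible component of $f^{-1}(0)$ through $0$ in a small ball. Then $\dim X\ge n-\ell$. If $F\not\equiv0$ on $X$, the set $X\setminus F^{-1}(0)$ is connected, dense in $X$ and disjoint from $M$. This contradicts Lemma \ref{signs}. So $F=0$ on $X$, and $\ker dF(0)$ has dimension at least $n-\ell$.

{\bf Step 2.} \emph{If $\rank dF\le\ell$ near $0$, then $F$ is totally degenerate. Otherwise, $F$ has generic rank $n$ and $f$ has generic rank $\ell$.}

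In the first case every irreducible component of every fiber of $F$ has dimension at least $n-\ell$. By Lemma \ref{signs}, a component through a point $Z\in B'$ meets $M$. So $F(Z)\in M'$.

In the second case there is a point of $M$ near $0$ where $\rank dF>\ell$. By Step 1 applied at that point, $F$ is CR transversal there, and hence an immersion. At that point $\Hs_r$ has at least $\ell$ negative eigenvalues, while it is nonnegative on $\ker df$ by \eqref{psh}. Thus $\rank df=\ell$.

{\bf Step 3: a family of fibers.} From now on $F$ is neither CR transversal nor totally degenerate at $0$. Choose a complex line $\gamma(t)$ through $0$ such that $\rank dF=n$ and $\rank df=\ell$ at $\gamma(t)$ for all small $t\ne0$. Let $X$ be the irreducible component at the origin of
\[
\{(Z,t):f(Z)=f(\gamma(t))\}\subset\C^n\times\C
\]
that contains the graph of $\gamma$. It has dimension $n-\ell+1$. Let $Y$ be an irreducible component of $X\cap\{t=0\}$ through $0$. Then $\dim Y=n-\ell$, and $F=0$ on $Y$ by Step 1. This proves (a).

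The normalization of $X$ is smooth in codimension one. Hence there is a proper analytic set $Y_1\supset\operatorname{Sing}Y$ with the following property. Above each $q\in Y\setminus Y_1$, the normalization has a chart $(y,\tau)\in(Y,q)\times(\C,0)$ in which $t=\tau^\mu$ and the point $(y,0)$ lies over $y$. Projecting to $\C^n$, we obtain a holomorphic map $\Gamma(y,\tau)$ with
\[
\Gamma(y,0)=y,\qquad f(\Gamma(y,\tau))=f(\gamma(\tau^\mu)).
\]
The map $F\circ\Gamma$ is not independent of $y$. Otherwise $dF\wedge dt$ would vanish on the regular part of the irreducible set $X$, whereas $F$ is an immersion at $\gamma(t)$.

By Lemma \ref{signs}, we can choose $q\in M\cap(Y\setminus Y_1)$ arbitrarily close to $0$ with $d(\rho|_Y)(q)\ne0$. Near $q$, the set $S=M\cap Y$ is a smooth real hypersurface in $Y$.

{\bf Step 4: the limit sphere.} Since $F(q)=0$ and $F$ is not finite at $q$, the estimates \eqref{graph} hold near $q$. Also $(f,h)\circ\Gamma=O(\tau)$. If $h\circ\Gamma$ were independent of $y$, then by \eqref{graph} all Taylor coefficients of $g\circ\Gamma$ in $\tau$ would be so too, contrary to Step 3. Therefore
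\[
(f,h)\circ\Gamma(y,\tau)=\Theta(\tau)+\tau^K(0,\chi(y,\tau)),
\]
where $K\ge1$, $\Theta(0)=0$, $\chi(q,\tau)=0$, and $\chi_0=\chi(\cdot,0)$ is not constant.

Put $\sigma(Z_-,Z_+)=\rho'(Z_-,Z_+,G_{2K}(Z_-,Z_+))$. By \eqref{normal}, the quadratic part of $\sigma$ is $\Lambda(Z_-,Z_+,0)$. Let $\tau$ be real and set $e(\tau)=\partial_{Z_+}\sigma(\Theta(\tau))$. Taylor's formula and \eqref{graph} give
\[
r\circ\Gamma=\sigma(\Theta(\tau))+2\tau^K\Re\big(e(\tau)\cdot\chi(y,\tau)\big)+\tau^{2K}\|\chi_0(y)\|^2+O(\tau^{2K+1}).
\]
Expand this as $\sum_{i\le2K}\tau^ir_i(y)+O(\tau^{2K+1})$. The functions $r_i$ for $i<2K$ and the function $r_{2K}-\|\chi_0\|^2$ are pluriharmonic. In particular $r_{2K}\not\equiv0$.

Each point of $S$ near $q$ is a limit, as $\tau\to0$, of zeros of $\rho\circ\Gamma(\cdot,\tau)$, and these are zeros of $r\circ\Gamma(\cdot,\tau)$. Hence the first nonzero $r_i$ vanishes on $S$. We claim that some nonconstant holomorphic $\psi:(Y,q)\to\C^{N-\ell-1}$ satisfies $\|\psi\|=1$ on $S$. Let $\kappa\le\infty$ be the order of vanishing of $e(\tau)$, and let $e_j$ denote its Taylor coefficients. There are three cases.

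\begin{enumerate}
\item The first nonzero $r_i$ has $i<2K$. Then $r_i=\Re\lambda$ with $\lambda$ holomorphic and nonconstant. Take $\psi=(\exp\lambda,0,\dots,0)$.
\item All $r_i$ with $i<2K$ vanish, and $\kappa\ge K$. Then $r_{2K}=\|\chi_0+\bar e_K\|^2-c$ for a constant $c$. Here $c>0$, because $\chi_0$ is not constant on $S$. Take $\psi=(\chi_0+\bar e_K)/\sqrt c$.
\item All $r_i$ with $i<2K$ vanish, and $\kappa<K$. From $r_{K+\kappa}=0$ and $\chi_0(q)=0$ we get $e_\kappa\cdot\chi_0=0$. So $\chi_0$ takes values in a hyperplane, which we identify unitarily with $\C^{N-\ell-2}$. Write $r_{2K}=\|\chi_0\|^2-\Im\lambda$ with $\lambda$ holomorphic. Then $(\chi_0,\lambda)$ sends $S$ into $H^{N-\ell-1}_0$, and we compose it with the Cayley transform.
\end{enumerate}

{\bf Step 5: a defining function.} Put $u=\|\psi\|^2-1$. If $du\ne0$ at some point of $S$, we move $q$ to that point and (b) is proved. Otherwise $u=b\rho^2$ on $Y$ for a smooth $b$, and on $S$
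\[
\|d\psi(v)\|^2=2b\,|\partial\rho(v)|^2,\qquad v\in T^{(1,0)}Y.
\]
Move $q$ to a point of $S$ where $d\psi\ne0$. Then $b(q)\ne0$, so $S$ is the regular zero set of a first derivative of $u$. In particular it is real-analytic. Its complex tangent bundle is the kernel of $d(\psi|_S)$, so it is Levi-flat. By Cartan's theorem, $S=\{\Im y_1=0\}$ in suitable holomorphic coordinates, and we replace $\psi$ by $(\exp(iy_1),0,\dots,0)$. \qed
\medskip

Step 1 shows in particular that the set of points where $F$ is not CR transversal is $M\cap\{\rank dF\le\ell\}$. It is thus the trace on $M$ of a complex analytic set.
\medskip

\noindent{\bf Proof of Theorem \ref{generic}:}
Fix $N$ and put $k=6(n+N)$. Let $J$ be the space of real polynomials of degree at most $k$ on $\R^{2n-1}$. Write $j_x\varphi\in J$ for the Taylor polynomial at $0$ of $\varphi(x+\cdot)$.

Consider pairs of holomorphic polynomial maps $\iota:\C^2\to\C^n$ and $\psi:\C^2\to\C^N$ of degree at most $k$. We require that $\iota$ be an immersion at $0$, that $x(\iota(0))=0$, that $\|\psi(0)\|=1$, and that $d\|\psi\|^2(0)\ne0$. Let $\Sigma_N$ be the set of $P\in J$ such that, for some such pair and some real polynomial $b$ of degree at most $k$,
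\begin{equation}\label{jets}
(\Im w-P(x))\circ\iota=b\,(\|\psi\|^2-1)+O(|\zeta|^{k+1}),\qquad\zeta\in\C^2 .
\end{equation}
By the Tarski--Seidenberg theorem \cite{BCR}, $\Sigma_N$ is semialgebraic and defined over $\mathbb Q$.

Fix a pair for which \eqref{jets} has a solution. The image under $\iota$ of the three-manifold $\{\|\psi\|=1\}$ is then tangent to a graph over $x$-space, so it projects immersively to that space. Condition \eqref{jets} prescribes the $k$-jet of $P$ along the projection, which amounts to $\binom{k+3}3$ independent affine conditions. The pairs depend on at most $2(n+N)\binom{k+2}2$ real parameters. Hence
\begin{equation}\label{codim}
\operatorname{codim}\overline{\Sigma}_N\ge\binom{k+3}3-2(n+N)\binom{k+2}2=\binom{k+2}2 .
\end{equation}

Suppose that the Hopf property in dimension $N$ fails at an admissible point $p\in M_\varphi$. Let $q$ and $Y$ be as in Theorem \ref{slice}. Since $\dim Y\ge2$, there is a complex surface in $Y$ through $q$ that is transversal to $M_\varphi$. Restricting $\psi$ to it and taking Taylor polynomials, we find $j_{x(q)}\varphi\in\Sigma_N$. Letting $q\to p$ gives
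\[
j_{x(p)}\varphi\in\overline\Sigma_N .
\]

(a) An element of $J$ has $\binom{2n+1}2<\binom{k+2}2$ coefficients of degree at most two. By \eqref{codim}, the projection of $\overline\Sigma_N$ to the remaining coefficients has empty interior. It is semialgebraic and defined over $\mathbb Q$, so it lies in the zero set of a nonzero integer polynomial. This gives $R_{n,N}$.

(b) For compact $K\subset\Omega$, the set
\[
\mathcal U_{K,N}=\{\varphi\in\mathcal X: j_x\varphi\notin\overline\Sigma_N\text{ for all }x\in K\}
\]
is open. To see that it is dense, fix $\varphi$. The polynomials $P\in J$ with $\varphi+P\notin\mathcal U_{K,N}$ lie in the image of $\Omega\times\overline\Sigma_N$ under the smooth map
\[
(x,P^*)\mapsto(P^*-j_x\varphi)(\cdot-x).
\]
By \eqref{codim}, $2n-1+\dim\overline\Sigma_N<\dim J$, so this image has measure zero. Now intersect the sets $\mathcal U_{K,N}$ over all $N$ and over an exhaustion of $\Omega$, and apply Baire's theorem. \qed
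\medskip

Taking $\varphi=0$ in the last argument gives real-algebraic examples. For fixed $N$ and almost every $P\in J$, all admissible points of $M_P$ have the Hopf property in dimension $N$.
\medskip

\noindent{\bf Proof of Theorem \ref{degenerate}:}
By continuity, the Levi form of $M$ has at least $\ell$ eigenvalues $\ge0$ and at least $\ell$ eigenvalues $\le0$ at every point near $p$. Part (a) therefore follows from Proposition \ref{hopf} and Lemma \ref{flat}.

For (b), compose with an automorphism of $H^N_\ell$ so that $F(p)=0$. Write $F=(\tilde f,g)$ in the standard coordinates, and suppose that $F$ is not CR transversal at $p$. By (a), $g\equiv0$, so $r=|\tilde f|^2_\ell$.

Let $q\in M$ be a point near $p$ where the Levi form is nondegenerate of signature $\ell$. Suppose that $F$ is CR transversal at $q$. Then $\tilde f(q)$ is a nonzero null vector, and $d\tilde f$ maps $T^{(1,0)}_qM$ into its orthogonal complement. On that complement the form $|\cdot|^2_\ell$ has only $\ell-1$ negative eigenvalues. But $\Hs_r=a\Hs_\rho$ has at least $\ell$ negative eigenvalues on $T^{(1,0)}_qM$, a contradiction.

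Thus $F$ fails to be CR transversal on a nonempty open set of such points $q$. By Step 1 in the proof of Theorem \ref{slice}, $\rank dF\le\ell$ on that set, and hence everywhere. By Step 2, $r$ vanishes near such a point. Since $r$ is real-analytic, $r\equiv0$. The last sentence of the theorem is proved in the next section. \qed

\section{Examples}

We use coordinates $(u,y)\in\C^\ell\times\C^{n-\ell}$. The first construction generalizes the example of \cite{HZZ}.
\medskip

\noindent{\bf Proof of Theorem \ref{sharp}:}
(a) Let $y_0$ be the base point of $S$, and put
\[
\rho=\|\psi(y)\|^2-1-\|u\|^2,\qquad
\rho'=-\Im W+\|Z_+\|^2-\|Z_-\|^2-|Z_{-,1}|^4,
\]
with $Z_-\in\C^\ell$ and $Z_+\in\C^m$. Since $\psi$ is an immersion, $m\ge n-\ell$. So both hypersurfaces are Levi-nondegenerate of signature $\ell$, at $(0,y_0)$ and $0$ respectively. The map
\[
F=(u_1,u_1u_2,\dots,u_1u_\ell,\ u_1\psi(y),\ 0)
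\]
satisfies $\rho'\circ F=|u_1|^2\rho$, and it collapses $Y=\{u=0\}$.

(b) Let $k\ge2$ be the prescribed order. The hyperquadric $H^n_\ell$ is locally equivalent to the zero set of $\rho_0=\|y\|^2-1-\|u\|^2$ at $p_0=(0,e_1)$. Using the dilations $(z,w)\mapsto(\delta z,\delta^2w)$, we find defining functions $\rho_\delta$ of germs at $p_0$, all equivalent to the given germ, with $\rho_\delta\to\rho_0$ in $C^\infty$. Put
\[
b=\sum_{j=1}^k\sum_{i=0}^{j-1}\|y\|^{2i},\qquad
\tilde\rho=b\rho_0+T_k\big(b(\rho_\delta-\rho_0)\big),
\]
where $T_k$ denotes the Taylor polynomial of degree $k$ at $p_0$. Then $\tilde\rho$ and $b\rho_\delta$ have the same $k$-jet at $p_0$.

Let $\mathbf m(y)\in\C^D$ be the vector of all monomials of degree at most $k$, with first entry $1$. Since $\tilde\rho$ has degree at most $k$ in each of $y$ and $\bar y$, there are unique sesquilinear forms $\Lambda_{\alpha\beta}$ with
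\[
\tilde\rho=\sum_{\alpha,\beta}u^\alpha\bar u^\beta\Lambda_{\alpha\beta}(\mathbf m(y),\mathbf m(y)).
\]
On $\{u=0\}$ we have $b\rho_0=\sum_{j=1}^k\|y\|^{2j}-k$. Hence, for small $\delta$, the form $\Lambda_{00}$ is nondegenerate with exactly one negative eigenvalue.

Take coordinates $Z_1,\dots,Z_\ell\in\C^D$ and $W\in\C$, and let $U\in\C^\ell$ be the vector of first entries of the $Z_j$. Define
\[
\rho'=-\Im W+\sum_{j=1}^\ell\sum_{\alpha,\beta}U^\alpha\bar U^\beta\Lambda_{\alpha\beta}(Z_j,Z_j),\qquad
F=(u_1\mathbf m,\dots,u_\ell\mathbf m,0).
\]
The Levi form of $\rho'$ at $0$ is the sum of $\ell$ copies of $\Lambda_{00}$, so it is nondegenerate of signature $\ell$. Finally, $\rho'\circ F=\|u\|^2\tilde\rho$. Thus $F$ is neither CR transversal nor totally degenerate at $p_0$. \qed
\medskip

\noindent{\bf A source of finite type.}
Let $0<\ell\le(n-1)/2$ and $(u,v,t)\in\C^\ell\times\C\times\C^{n-\ell-1}$. Near $p=(e_1,0,0)$, define $M$ by
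\[
\rho=1-\|u\|^2-|v|^2\sqrt{1-\|t\|^2}=0 .
\]
The Levi form at $p$ is nonzero in the direction of $v$, so $M$ is of finite type. On the dense set $\{v\ne0\}$, the hypersurface is also defined by
\[
\log(1-\|u\|^2)-\tfrac12\log(1-\|t\|^2)-\log|v|^2=0.
\]
Its Levi form there has $\ell$ negative and $n-\ell-1$ positive eigenvalues. With $a=1-\|u\|^2+|v|^2\sqrt{1-\|t\|^2}$ we have
\[
a\rho=-2\|u\|^2-|v^2|^2+1+\|u\otimes u\|^2+\|v^2t\|^2 .
\]
The right side has $\ell+1$ negative squares. Hence
\[
F=[\sqrt2\,u:v^2:1:u\otimes u:v^2t]
\]
sends $M$ into a projective hyperquadric that is locally equivalent to $H^N_\ell$. The map is not totally degenerate, and it is not CR transversal at $p$ because $a(p)=0$. It is not transversally flat either, since polarizing $a\rho$ at $p$ gives $(1-u_1)^2\not\equiv0$. This completes the proof of Theorem \ref{degenerate}.

\end{document}
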